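\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\vd}{\mathrm{vd}}
\newcommand{\RHom}{R\mathcal{H}\mathit{om}}
\DeclareMathOperator{\ch}{ch}
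\DeclareMathOperator{\td}{td}

\begin{document}

\title[The virtual $\PGL_r$--$\SL_r$ correspondence]{The virtual $\PGL_r$--$\SL_r$ correspondence without the period-index theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Van Bree, Gholampour, Jiang and Kool proved that virtual intersection numbers on moduli spaces of rank $r$ twisted sheaves on a surface are deformation invariant. Under a Noether-Lefschetz condition, they deduced that these numbers can be computed from ordinary sheaves on a nearby surface. Their proof rests on de Jong's period-index theorem and on his construction of unobstructed Azumaya algebras.

We give a short proof which uses neither. The invariants can be computed from a twisted vector bundle of arbitrary rank, and we construct such a bundle directly on the family, from a branched cover of a Lefschetz fibration. The rank $r$ need not be prime.
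\end{abstract}

\maketitle

\section{Introduction}

\subsection{\texorpdfstring{$\SL_r$}{SLr} invariants} \label{sec:SL}

Fix an integer $r>1$ and a smooth complex projective surface $X$ with $H_1(X,\ZZ)=0$, polarized by $H$. If $c_1\in H^2(X,\ZZ)$ is algebraic and $\gcd(r,c_1H)=1$, the moduli space $M=M_X^H(r,c_1,c_2)$ of Gieseker stable sheaves is projective. It carries a virtual class of dimension
\[
\vd(r,c_1,c_2)=2rc_2-(r-1)c_1^2-(r^2-1)\chi(\cO_X).
\]
Universal sheaves $\cE$ exist \'etale locally on $M$. They determine two global complexes
\begin{equation} \label{eq:complexes}
\RHom_{\pi_M}(\cE,\cE) \ \text{ on } M, \qquad \cE^{\otimes r}\otimes\det(\cE)^{-1} \ \text{ on } X\times M.
\end{equation}
Let $\kappa=r+\kappa_1+\kappa_2+\cdots$ be the $r$th root of the Chern character of the second one, and fix classes $\alpha_1,\dots,\alpha_\ell\in H^{*}(X,\QQ)$. An \emph{insertion} $\sP=\{\sP_v\}_{v\ge0}$ is a sequence of power series over a $\QQ$-algebra, with finitely many terms in each degree, in the classes
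\[
c_j(\RHom_{\pi_M}(\cE,\cE)[1]), \qquad \pi_{M*}(\pi_X^*\gamma\cdot\kappa_k).
\]
Here $\gamma$ runs through the monomials in $\alpha_i$, $c_1(X)$, $c_2(X)$. This covers all insertions of \cite[Sect.~4.2]{BGJK}, such as those giving virtual Euler characteristics and Donaldson invariants. With $\vd=\vd(r,c_1,c_2)$, put
\[
\sZ^{\SL_r,\sP}_{(X,H),c_1}(q)=\sum_{c_2\in\ZZ}q^{\frac{\vd}{2r}}\int_{[M_X^H(r,c_1,c_2)]^{\vir}}\sP_{\vd}.
\]

\subsection{\texorpdfstring{$\PGL_r$}{PGLr} invariants}

Now take $w\in H^2(X,\mu_r)$ with $\gcd(r,wH)=1$, and let $\pi:Y\to X$ be a Brauer-Severi variety of degree $r$ with Stiefel-Whitney class $w(Y)=w$. Yoshioka \cite{Yos} realizes twisted sheaves as certain sheaves on $Y$, called $Y$-sheaves. One of them is the non-split extension $G$ of $T_{Y/X}$ by $\cO_Y$. For $c\in\QQ$, let $M_Y^H(r,0,c)$ be the moduli space of stable $Y$-sheaves $E$ with
\[
\ch_G(E):=\frac{\ch(\pi_*(E\otimes G^\vee))}{\sqrt{\ch(\pi_*(G\otimes G^\vee))}}=(r,0,-c).
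\]
Insertions are evaluated as before, after pushing the second complex in \eqref{eq:complexes} forward along $\pi$. With $\vd=\vd(r,0,c)$, the generating function of \cite{JK,BGJK} is\footnote{In these papers the terms are also indexed by $c+(r-1)\xi^2/2r$, for an integral lift $\xi$ of $w$. This number is an integer whenever the moduli space is non-empty \cite[Prop.~2.4]{JK}, so the series is the same.}
\[
\sZ^{\PGL_r,\sP}_{(X,H),w}(q)=\sum_{c\in\QQ}q^{\frac{\vd}{2r}}\int_{[M_Y^H(r,0,c)]^{\vir}}\sP_{\vd}.
\]
We will see that these moduli spaces are projective and that the choice of $Y$ is irrelevant.

\subsection{Main results}

Throughout, $B$ is a smooth connected variety and $f:\cX\to B$ is a smooth projective family of connected surfaces with $H_1(\cX_b,\ZZ)=0$, polarized by $\cH$. We fix $\widetilde w\in H^0(B,R^2f_*\mu_r)$ and assume
\[
\gcd(r,\widetilde w_b\cH_b)=1.
\]
This condition is independent of $b$. The classes $\alpha_i$ on different fibres are always related by parallel transport.

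\begin{theorem} \label{thm:1}
The series $\sZ^{\PGL_r,\sP}_{(\cX_b,\cH_b),\widetilde w_b}(q)$ is locally constant in $b$ for the analytic topology. In particular, if the $\alpha_i$ are flat sections over all of $B$, it is independent of $b\in B$.
\end{theorem}

\begin{theorem} \label{thm:2}
Assume that there are a point $0\in B$ and a class $\beta\in H^{1,1}(\cX_0)$ for which the Kodaira-Spencer map followed by contraction with $\beta$,
\begin{equation} \label{eq:KS}
T_{B,0}\longrightarrow H^1(\cX_0,T_{\cX_0})\xrightarrow{\ \cup\beta\ }H^2(\cX_0,\cO_{\cX_0}),
\end{equation}
is onto. Then in every simply connected analytic neighbourhood $U$ of $0$ there is a point $b$ at which the Brauer class of $\widetilde w_b$ vanishes, and
\[
\sZ^{\PGL_r,\sP}_{(\cX_0,\cH_0),\widetilde w_0}(q)=\sZ^{\SL_r,\sP}_{(\cX_b,\cH_b),c_1}(q)
\]
for every algebraic class $c_1\in H^2(\cX_b,\ZZ)$ lifting $\widetilde w_b$.
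\end{theorem}

For prime $r$, these are the two main theorems of van Bree, Gholampour, Jiang and Kool \cite{BGJK}. Their proof works with Brauer-Severi varieties of degree exactly $r$. The period-index theorem \cite{dJ} provides one on a given fibre. Results of de Jong on elementary transformations make it unobstructed, and Grothendieck existence and Artin approximation then extend it to the family. Two choices of $Y$ are compared by a suitably normalized Fourier-Mukai transform, and a separate argument compares $Y$-sheaves with ordinary sheaves.

We drop the restriction on the degree. We fix a cocycle with values in $\mu_r$, and show that every twisted vector bundle $V$ of positive rank computes the same invariants on $\PP(V^\vee)$ (Proposition \ref{prop:model}). This one statement is used three times:
\begin{itemize}
\item $V$ of rank $r$ with trivial determinant gives the $\PGL_r$ invariants;
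\item $V$ of rank $1$ gives the $\SL_r$ invariants;
\item $V$ of uncontrolled rank can be written down on the family, \'etale locally on $B$ (Proposition \ref{prop:bundle}), and gives deformation invariance.
\end{itemize}
No Azumaya algebra has to be deformed. Primality is replaced by a congruence (Lemma \ref{lem:degree}). The general facts on moduli spaces and virtual classes that we quote, in Section \ref{sec:foundations}, are also inputs of \cite{BGJK}. We use no result proved in that paper.

\subsection{Earlier work}

Our argument draws on the following sources.
\begin{itemize}
\item \textbf{Van Bree-Gholampour-Jiang-Kool.} The plan of moving to a fibre on which $w$ is algebraic is that of \cite{BGJK}. Section \ref{sec:corr} is a condensed form of their adaptation of Green's density argument \cite[Prop.~5.20]{Voi}. The use of Siebert's theorem to compare virtual classes is also theirs.
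\item \textbf{Yoshioka, Lieblich.} The dictionary in Section \ref{sec:BS} is from \cite{Yos}. Describing $\PGL_r$-bundles by $\mu_r$-twisted sheaves with trivial determinant is the viewpoint of \cite{Lie1,Lie2}.
\item \textbf{Van Bree-Wang.} It is observed in \cite[Sect.~2]{BW} that, under a coprimality condition, stability does not depend on the Azumaya algebra chosen in a Brauer class. Their deformation argument still uses de Jong's results. They remark that the more technical moduli theory on gerbes can avoid such existence theorems, and refer to \cite{Lie1} and to van Bree's thesis, which we know only through their account.
\item \textbf{Gabber, Artin.} Proposition \ref{prop:bundle} is a special case of Gabber's theorem \cite[Thm.~4.2.1]{CTS}. We do not use that theorem, since our case has an elementary proof. The idea of killing a cohomology class on a finite cover of a fibration in curves goes back to Artin's good neighbourhoods \cite[Exp.~XI]{SGA4}.
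\end{itemize}

\medskip
\noindent\textbf{Notation and conventions.} Points are closed, and $\PP(E)$ parametrizes rank one quotients of $E$. Tensor powers such as $\cE^{\otimes r}$ are derived. We identify $\mu_r$ with $\ZZ/r\ZZ$, and \'etale with singular cohomology for these coefficients. As $H_1(X,\ZZ)=0$, the group $H^2(X,\ZZ)$ is torsion free, it contains $\mathrm{Pic}(X)$, and its reduction modulo $r$ is $H^2(X,\mu_r)$.

\section{Models of twisted sheaves}

\subsection{Twisted sheaves and Chern characters}

On a quasi-projective scheme, a class $w\in H^2(\mu_r)$ is represented by a \v{C}ech cocycle $a=\{a_{ijk}\}$ on an \'etale cover $\{U_i\}$ \cite[Thm.~III.2.17]{Mil}. A \emph{sheaf of weight $e\in\ZZ/r\ZZ$} consists of coherent sheaves $F_i$ on $U_i$ and gluing isomorphisms whose composite on $U_{ijk}$ is $a_{ijk}^e$. Weight $0$ gives ordinary sheaves, and \emph{twisted} means of weight $1$. Weights add under tensor products. Refining the cover, or rescaling the gluing maps by a $\mu_r$-valued cochain, affects none of the constructions below. So any cocycle representing $w$ may be used.

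Taking $r$th roots of the transition functions of an ordinary line bundle $N$ computes its class in the Kummer sequence. Hence
\begin{equation} \label{eq:Kummer}
N\cong L^{r}\text{ for a line bundle $L$ of weight } e \iff c_1(N)+ew=0 \text{ in } H^2(\mu_r).
\end{equation}
Our sign convention is that of \cite{Yos,BGJK}, for which $w(\PP(E^\vee))=c_1(E) \bmod r$ when $E$ is an ordinary vector bundle of rank $r$.

If $F$ is a perfect complex of rank $s>0$ and any weight, then $F^{\otimes r}$ has weight $0$. We define $\ch(F)$ as the $r$th root of $\ch(F^{\otimes r})$ with constant term $s$. This is multiplicative, commutes with duals and pull-backs, and is the usual Chern character in weight $0$. On $(X,H)$ we put $\deg F=\ch_1(F)H\in\QQ$.

\begin{lemma} \label{lem:degree}
If $\gcd(r,wH)=1$, no twisted sheaf $F$ on $X$ of rank $0<s<r$ has degree $0$.
\end{lemma}

\begin{proof}
The line bundle $\det F$ has weight $s$, and $r\ch_1(F)=c_1((\det F)^r)$. By \eqref{eq:Kummer}, $r\deg F\equiv-s\,wH\not\equiv0 \pmod r$.
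\end{proof}

\subsection{Brauer-Severi varieties} \label{sec:BS}

Let $V$ be a twisted vector bundle of rank $n>0$. The schemes $\PP(V_i^\vee)$ glue to a Brauer-Severi variety $\pi:Y=\PP(V^\vee)\to X$ of degree $n$, on which $\cO_Y(1)$ has weight $-1$. By definition \cite[Def.~1.3]{Yos}, the $Y$-sheaves are the ordinary sheaves
\[
E=\pi^*F(1), \qquad F \text{ a twisted sheaf on } X.
\]
The functor $F\mapsto\pi^*F(1)$ is an equivalence onto the category of $Y$-sheaves, with inverse $E\mapsto\pi_*(E(-1))$, and it respects flat families. The Euler sequence gives $G=\pi^*V(1)$, so
\begin{equation} \label{eq:dictionary}
\pi_*(E\otimes G^\vee)=F\otimes V^\vee.
\end{equation}
Yoshioka's (semi)stability is Gieseker (semi)stability with respect to the \emph{twisted Hilbert polynomial} $m\mapsto\chi(F\otimes V^\vee(mH))$.

\subsection{Twisted vector bundles in families}

\begin{proposition} \label{prop:bundle}
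Let $w\in H^2(\cX,\mu_r)$ and $0\in B$. After replacing $B$ by an \'etale neighbourhood of $0$, there is a twisted vector bundle of positive rank on $\cX$.
\end{proposition}

\begin{proof}
\emph{Step 1: a double cover fibred in curves.} Take $B$ affine, and let $m$ be a large multiple of $r$. Then $m\cH_0$ is very ample and its sections extend to $\cX$. Outside a subset of codimension at least $2$, the curves in $|m\cH_0|$ are smooth or have a single node \cite[Sect.~2.1.1]{Voi}. A general conic in $|m\cH_0|$ misses this subset. Extend three general sections $s_0,s_1,s_2$ to $\cX$, and set
\[
\cW=\{s_0u^2+s_1uv+s_2v^2=0\}\subset\cX\times\PP^1, \qquad g:\cW\to B\times\PP^1 .
\]
The $s_i$ have no common zero on $\cX_0$, and $\cW_0$ is smooth by Bertini's theorem. The fibres of $\cW_0\to\PP^1$ are the curves parametrized by a general conic. So the critical points of this map are non-degenerate and have distinct values, which we may take to be different from $\infty$.

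These conditions are open on $B$. After shrinking $B$, the map $\cW\to\cX$ is therefore finite flat of degree $2$, the map $\cW\to B$ is smooth, and the critical locus of $g$ is finite \'etale over $B$ and embeds in $B\times\mathbb{A}^1$. Let $\Sigma$ be the union of its image with $B\times\{\infty\}$. By the holomorphic Morse lemma with parameters, $D=g^{-1}(\Sigma)$ has equation $xy=0$ near each critical point. It is smooth elsewhere, so it is a normal crossing divisor.

Push-forward along a finite flat map preserves twisted vector bundles. Hence it suffices to find one on $\cW$, for the pull-back of $w$.

\smallskip
\emph{Step 2: killing $w$ away from $D$.} Over $S=(B\times\PP^1)\smallsetminus\Sigma$, the map $g$ is smooth and proper with connected fibres. The class $w$ vanishes on each of these fibres, since its degree there is $m\,w_b\cH_b=0\in\ZZ/r\ZZ$. By the Leray spectral sequence, $w$ thus defines an element of $H^1(S,R^1g_*\mu_r)$. This is a torsor $S'\to S$ under a finite \'etale group scheme, and it becomes trivial when pulled back to $S'$. So on the finite \'etale cover
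\[
\rho:W'=(\cW\smallsetminus D)\times_SS'\longrightarrow\cW\smallsetminus D,
\]
the class $w$ is the pull-back of a class $w'\in H^2(S',\mu_r)$.

Since $\Sigma\to B$ is finite \'etale and surjective, $S\to B$ is a topological fibre bundle of punctured spheres. Hence $p:S'\to B$ is a topological fibre bundle of open Riemann surfaces, and $R^2p_*\mu_r=0$. By the comparison theorem \cite[Exp.~XVI, Thm.~4.1]{SGA4}, this vanishing also holds in the \'etale topology. After passing to an \'etale neighbourhood of $0$ we get $w'=0$, and so $w|_{W'}=0$.

\smallskip
\emph{Step 3: extending across $D$.} By \eqref{eq:Kummer}, there is a twisted line bundle $L$ on $W'$ with an isomorphism $L^r\cong\cO_{W'}$. We extend the twisted vector bundle $\rho_*L$ to $\cW$. On each chart $U_i\to\cW$ of the cocycle, consider the finite \'etale algebra
\[
A_i=\rho_*(\cO\oplus L_i\oplus\dots\oplus L_i^{r-1}) \quad\text{on } U_i\smallsetminus D,
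\]
and let $\overline A_i$ be the integral closure of $\cO_{U_i}$ in $A_i$. The $\ZZ/r\ZZ$-grading of $A_i$ is an action of $\mu_r$, so it passes to $\overline A_i$. The gluing maps of $L$ induce isomorphisms of graded algebras, so they pass to the $\overline A_i$ as well. Thus the degree one summands of the $\overline A_i$ form a twisted sheaf extending $\rho_*L$.

It remains to see that $\overline A_i$ is locally free, which can be checked analytically. Take a polydisc in which $D=\{x_1\cdots x_k=0\}$. The complement of $D$ has fundamental group $\ZZ^k$. So each of its connected finite covers is the quotient of a cover $y_1^d=x_1,\dots,y_k^d=x_k$ by a subgroup $\Gamma\subset\mu_d^k$. The corresponding integral closure is $\cO[y_1,\dots,y_k]^\Gamma$. It is free, with basis the $\Gamma$-invariant monomials in the $y_j$ with all exponents less than $d$.
\end{proof}

\section{Invariants of moduli of twisted sheaves}

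\subsection{Moduli spaces and obstruction theory} \label{sec:foundations}

We quote three general results. In the first two, $\cY\to\cX$ is a Brauer-Severi scheme of any degree.

\begin{theorem}[{Yoshioka \cite[Thm.~2.1, Rem.~2.1, Sect.~2.3]{Yos}}] \label{thm:Yos}
The semistable $\cY_b$-sheaves with a given twisted Hilbert polynomial have a relative coarse moduli scheme, which is projective over $B$. If all of them are stable, it parametrizes their isomorphism classes and has universal sheaves \'etale locally.
\end{theorem}

\begin{theorem}[{Huybrechts-Thomas \cite[Thm.~4.1]{HT}, Behrend-Fantechi \cite[Prop.~7.2]{BF}}] \label{thm:HT}
Let $M$ be an open and closed subscheme of such a moduli scheme. Suppose that it consists of stable sheaves of rank $r$ whose determinants are the restrictions of one line bundle on $\cY$. Then $M\to B$ has a relative perfect obstruction theory with virtual tangent bundle $\RHom_{\pi_M}(\cE,\cE)_0[1]$. It restricts to the obstruction theory of each fibre $M_b$, and the Gysin pull-back of $[M]^{\vir}$ to $M_b$ is $[M_b]^{\vir}$.
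\end{theorem}

The theory is perfect because Ext groups of $Y$-sheaves are computed on the surface, so that the trace-free ones lie in degrees $1$ and $2$; see \cite[Prop.~2.7]{JK}.\footnote{The statement in \cite{HT} is for fine moduli spaces. Its use with local universal sheaves is standard, and is the same as in \cite{JK,BGJK}. Alternatively, the spaces used below are fine, \'etale locally on $B$, by the argument of \cite[Thm.~4.6.5]{HL}. Indeed, our twisted sheaves have Euler pairing $r$ with a point, and Euler pairing $\pm wH \bmod r$ with a twisted line bundle on a smooth curve in $|mH|$, where $m\equiv1 \bmod r$.}

\begin{theorem}[{Siebert \cite[Thm.~4.6]{Sie}}] \label{thm:Sie}
The virtual class of a perfect obstruction theory on a projective scheme depends only on the scheme and on the $K$-theory class of the virtual tangent bundle.
\end{theorem}

\subsection{Generating functions}

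Call a twisted sheaf of rank $r$ and degree $0$ \emph{$\mu$-stable} if it is torsion free and its twisted subsheaves of rank $0<s<r$ have negative degree. In the next proposition, the twisting is by a class in $H^2(\cX,\mu_r)$ inducing $\widetilde w$.

\begin{proposition} \label{prop:model}
Let $V$ be a twisted vector bundle of rank $n>0$ on $\cX$, let $\cY=\PP(V^\vee)$, and let $c\in\QQ$.
\begin{enumerate}
\item The functor $F\mapsto\pi^*F(1)$ identifies the $\mu$-stable twisted sheaves with $\ch(F)=(r,0,-c)$ on the fibres of $f$ with the points of a scheme $M_V(c)$ as in Theorem \ref{thm:HT}. In particular, $M_V(c)$ is projective over $B$.
\item If $B$ is a point, then $M_V(c)$, its virtual class and the insertions on it do not depend on $V$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) For a twisted sheaf $F$ of rank $s>0$ on a fibre $(X,H)$, Riemann-Roch gives
\begin{align*}
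\chi(F\otimes V^\vee(mH))&=\int_X\ch(F)\ch(V^\vee)e^{mH}\td(X)\\
&=ns\Big(\frac{H^2}{2}m^2+\Big(\frac{\deg F}{s}-\frac{\deg V}{n}-\frac{HK_X}{2}\Big)m\Big)+\chi(F\otimes V^\vee).
\end{align*}
Let $h$ be the polynomial obtained from $\ch(F)=(r,0,-c)$. It is the same for all fibres.

A twisted sheaf with polynomial $h$ has rank $r$ and degree $0$. If it is semistable, then it is torsion free and its non-zero subsheaves have degree at most $0$. By Lemma \ref{lem:degree}, it is $\mu$-stable. Conversely, a $\mu$-stable sheaf is stable: the formula deals with subsheaves of smaller rank, and a proper subsheaf of full rank has smaller Hilbert polynomial. So Yoshioka's scheme for $h$ parametrizes exactly the $\mu$-stable sheaves with polynomial $h$, and all of them are stable.

The Chern character is locally constant in flat families, so $\ch(F)=(r,0,-c)$ defines an open and closed subscheme $M_V(c)$. On it, $c_1(\det F)=0$. As $H_1(X,\ZZ)=0$, this gives $\det F\cong\cO_X$, and $\det(\pi^*F(1))$ is the restriction of $\cO_{\cY}(r)$.

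(2) The scheme $M=M_V(c)$ corepresents the functor of flat families of $\mu$-stable twisted sheaves with Chern character $(r,0,-c)$. This functor does not involve $V$. Let $\cF$ denote its local universal sheaves, so that $\cE=\pi^*\cF(1)$. The factors $\cO_Y(1)$ cancel in both complexes \eqref{eq:complexes}, and $R\pi_*\cO_Y=\cO_X$. Therefore
\[
\RHom_{\pi_M}(\cE,\cE)\cong\RHom_{\pi_M}(\cF,\cF),\qquad
R\pi_*(\cE^{\otimes r}\otimes\det(\cE)^{-1})\cong\cF^{\otimes r}\otimes\det(\cF)^{-1}.
\]
The right-hand sides do not involve $V$. They determine the insertions and, by Theorem \ref{thm:Sie}, the virtual class.
\end{proof}

On a single surface, $M_V(c)$ has virtual dimension $\vd=\chi(\cO_X)-\chi(F,F)=\vd(r,0,c)$. Some $V$ exists by Proposition \ref{prop:bundle}, so we obtain a series
\[
\sZ^{\sP}_{(X,H),w}(q)=\sum_{c\in\QQ}q^{\frac{\vd}{2r}}\int_{[M_V(c)]^{\vir}}\sP_{\vd}
\]
which can be computed with any $V$.

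\begin{corollary} \label{cor:two}
Let $w\in H^2(X,\mu_r)$ satisfy $\gcd(r,wH)=1$.
\begin{enumerate}
\item The series $\sZ^{\PGL_r,\sP}_{(X,H),w}$, formed with any $Y$ of degree $r$ such that $w(Y)=w$, equals $\sZ^{\sP}_{(X,H),w}$.
\item If $c_1$ is an algebraic class lifting $w$, then $\sZ^{\SL_r,\sP}_{(X,H),c_1}=\sZ^{\sP}_{(X,H),w}$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Lift the transition functions of $Y$ from $\PGL_r$ to $\SL_r$. By the definition of $w(Y)$, this writes $Y=\PP(V^\vee)$ with $V$ a twisted vector bundle of rank $r$ and trivial determinant. As $X$ is a surface and $\ch_1(V)=0$, we have $\ch(V)=\ch(V^\vee)$. By \eqref{eq:dictionary}, $\ch_G(\pi^*F(1))=\ch(F)$. Hence $M_V(c)=M_Y^H(r,0,c)$.

(2) Let $N$ be the line bundle with class $c_1$. By \eqref{eq:Kummer}, there is a twisted line bundle $V$ with $V^r\cong N^{-1}$. Then $Y=X$ and $G=\cO_X$, so stable $Y$-sheaves are Gieseker stable sheaves. Moreover, $\pi^*F(1)=F\otimes V^{-1}$ has Chern character $e^{c_1/r}\ch(F)$. Hence $M_V(c)=M_X^H(r,c_1,c_2)$ with $c_2=c+(r-1)c_1^2/2r$, and $\vd(r,0,c)=\vd(r,c_1,c_2)$.
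\end{proof}

\subsection{Deformation invariance}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Fix $0\in B$ and $c\in\QQ$. \'Etale maps are local analytic isomorphisms, so we may replace $B$ by an \'etale neighbourhood of $0$. By the definition of $R^2f_*\mu_r$, we can then assume that $\widetilde w$ comes from $H^2(\cX,\mu_r)$. By Proposition \ref{prop:bundle}, we can also assume that $\cX$ carries a twisted vector bundle $V$ of positive rank. Let $M=M_V(c)$, which is projective over $B$.

Over a small ball $\Delta$ around $0$, the $\alpha_i$ are restrictions of classes on $\cX_\Delta$, and the Chern classes of the fibres are restrictions of those of $T_{\cX/B}$. The formulae of Section \ref{sec:SL} thus define a cohomology class $\sP_{\vd}$ on $M_\Delta$ which restricts to the insertion on each $M_b$. Push $\sP_{\vd}\cap[M]^{\vir}$ forward to the Borel-Moore homology of $\Delta$, and write its top degree part as $\lambda[\Delta]$. Gysin pull-back commutes with cap products and proper push-forward, so Theorem \ref{thm:HT} gives
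\[
\int_{[M_b]^{\vir}}\sP_{\vd}=\lambda\qquad\text{for all } b\in\Delta.
\]
By Corollary \ref{cor:two}(1), the left-hand side is the coefficient of $q^{\vd/2r}$ in $\sZ^{\PGL_r,\sP}_{(\cX_b,\cH_b),\widetilde w_b}(q)$.
\end{proof}

\section{\texorpdfstring{$\PGL_r$--$\SL_r$}{PGLr-SLr} correspondence} \label{sec:corr}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Surjectivity of \eqref{eq:KS} is a Zariski open condition on $\beta$, and the real classes are Zariski dense in $H^{1,1}(\cX_0)$. So we may take $\beta$ real.

Shrink $U$ to a ball. Identify all $H^2(\cX_b,\ZZ)$, for $b\in U$, with $\Lambda=H^2(\cX_0,\ZZ)$, and trivialize $R^2f_*\cO_{\cX}$ over $U$. Taking $(0,2)$-parts defines a smooth map
\[
\Phi:U\times\Lambda_{\RR}\longrightarrow\CC^{h^{0,2}},
\]
and a real class $\gamma$ has type $(1,1)$ on $\cX_b$ exactly when $\Phi(b,\gamma)=0$. We have $\Phi(0,\beta)=0$. By Griffiths' formula \cite[Sects.~5.1, 5.3]{Voi}, the derivative of $\Phi(\,\cdot\,,\beta)$ at $0$ is \eqref{eq:KS}, up to sign. By the implicit function theorem, every $\gamma\in\Lambda_\RR$ close to $\beta$ has type $(1,1)$ on $\cX_b$ for some $b\in U$.

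The lifts of $\widetilde w_0$ form a coset of $r\Lambda$. For each integer $k>0$, let $\xi_k$ be a point of this coset nearest to $k\beta$. The differences $\xi_k-k\beta$ are bounded, so $\xi_k/k\to\beta$. For large $k$, the class $\xi_k$ therefore has type $(1,1)$ on some $\cX_b$ with $b\in U$. It lifts $\widetilde w_b$, and it is algebraic by the Lefschetz theorem on $(1,1)$-classes. By the Kummer sequence, the Brauer class of $\widetilde w_b$ vanishes.

Finally, let $c_1$ be any algebraic lift of $\widetilde w_b$. Theorem \ref{thm:1} and Corollary \ref{cor:two} give
\[
\sZ^{\PGL_r,\sP}_{(\cX_0,\cH_0),\widetilde w_0}(q)
=\sZ^{\sP}_{(\cX_b,\cH_b),\widetilde w_b}(q)
=\sZ^{\SL_r,\sP}_{(\cX_b,\cH_b),c_1}(q). \qedhere
\]
\end{proof}

\end{document}
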